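\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,esint}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cN}{\mathcal N}
\newcommand{\bW}{\mathbf W}
\newcommand{\bP}{\mathbf P}
\newcommand{\bV}{\mathbf V}
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator{\tr}{tr}

\title[Boundary Harnack with right hand side]{A necessary and sufficient condition for the boundary Harnack principle with right hand side}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the nonnegative right hand sides for which the boundary Harnack principle holds in a Lipschitz domain. The equation is $-\Delta_pv=\mu$ with $1<p<\infty$, the Lipschitz constant is arbitrary, and $\mu$ may be a measure. The condition is the boundedness of two explicit potentials, and the one that sees the boundary is linear in $\mu$ for every $p$. When $\mu$ is a power of the distance to the boundary, we find the exact size of $v$ whether the principle holds or not. We also characterize H\"older continuity of the quotient.
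\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
Two positive harmonic functions that vanish on the same piece of a Lipschitz boundary decay there at the same rate. Allen and Shahgholian \cite[Theorem 3.10]{AS} showed that this survives a right hand side. If $d$ is the distance to the boundary, the conclusion holds for $-d^\gamma\le\Delta u,\Delta v\le0$, provided that
\begin{equation}\label{e:AS}
2-\alpha_1+\gamma>0 .
\end{equation}
Here $\alpha_1$ is the homogeneity of the positive harmonic function in a cone $\{x_n>M|x'|\}$, with $M$ larger than the Lipschitz constant.

Condition \eqref{e:AS} weighs the largest admissible right hand side against the sharpest admissible corner. We ask instead for the exact condition on a given right hand side in a given domain. We do so for the $p$-Laplacian $\Delta_pv=\operatorname{div}(|\nabla v|^{p-2}\nabla v)$.

Two examples indicate the answer. In the quadrant $\{x_1,x_2>0\}$, a positive solution of $-\Delta v=1$ that vanishes on the sides behaves near the corner like
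\[
x_1x_2\log(1/|x|).
\]
In the strip $\{0<x_n<1\}$, the function
\[
v(x)=\int_0^{x_n}\Big(1+\int_t^1f(s)\,ds\Big)^{1/(p-1)}dt
\]
solves $-\Delta_pv=f(x_n)\ge0$, and it is comparable to $x_n$ exactly when $\int_0^1f<\infty$. These examples suggest the following.
\begin{itemize}
\item[1)] The principle can fail by accumulation over many scales, each harmless on its own.
\item[2)] The contributions of the scales add up linearly in $f$, whatever $p$ is. This differs from the interior theory, where one adds their $1/(p-1)$-th powers.
\end{itemize}

\subsection{Main Result}\label{s:main}
Let $n\ge2$ and $1<p<\infty$. Let $g:\R^{n-1}\to\R$ have Lipschitz constant $L$, with $g(0)=0$, and put
\[
D=\{x_n>g(x')\},\qquad d(x)=x_n-g(x'),\qquad \bar x=(x',g(x')).
\]
Thus $d$ is comparable to the distance to $\partial D$. For $\xi\in\partial D$ we use the boxes
\[
\Omega_r(\xi)=\{x:|x'-\xi'|<r,\ 0<d(x)<r\},
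\]
with base $\Gamma_r(\xi)=\{x\in\partial D:|x'-\xi'|<r\}$, and we omit $\xi$ when $\xi=0$. Fix a positive $p$-harmonic function $U$ in $D$ that vanishes on $\partial D$ and has $U(e_n)=1$. Set
\[
E(\xi,r)=r^{n-p}\,U(\xi+re_n)^p,\qquad \kappa=\frac1{12(1+L)} .
\]
For a measure $\mu\ge0$ and $x\in\Omega_2$ define
\begin{align*}
\bW\mu(x)&=\int_0^{2\kappa d(x)}\Big(\frac{\mu(B_r(x))}{r^{n-p}}\Big)^{1/(p-1)}\frac{dr}r,\\
\bP\mu(x)&=\int_{d(x)}^2\Big(\frac1{E(\bar x,r)}\int_{\Omega_r(\bar x)}U\,d\mu\Big)\frac{dr}r,\\
\bV\mu(x)&=\frac{\bW\mu(x)}{U(x)}+\big(\bP\mu(x)\big)^{1/(p-1)} .
\end{align*}
The first is the Wolff potential, stopped before it reaches the boundary. The second accounts for the remaining scales.

Let $v>0$ be a weak solution of $-\Delta_pv=\mu$ in $\Omega_8$ that vanishes on $\Gamma_8$. Our main result, Theorem \ref{t:main}, gives
\[
\sup_{\Omega_1}\frac vU\le C\Big(v(e_n)+\sup_{\Omega_2}\bV\mu\Big)
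\qquad\text{and}\qquad
\sup_{\Omega_2}\bV\mu\le C\sup_{\Omega_4}\frac vU,
\]
with $C=C(n,p,L)$. Hence \emph{the boundary Harnack principle holds near a boundary point if and only if $\bV\mu$ is bounded near that point}. Neither $L$ nor $\mu$ has to be small.

For a class of right hand sides that includes $d^\gamma$, Theorem \ref{t:point} turns this into a two-sided estimate at each point. Theorem \ref{t:holder} gives the necessary and sufficient condition for $v/U$ to be H\"older continuous.

\subsection{Related results}
Ros-Oton and Torres-Latorre \cite{RT} proved the principle for linear operators with right hand side in $L^q$, $q>n$, and small $L$; see \cite{TL} for extensions. The closest nonlinear result is due to Allen, Kriventsov and Shahgholian \cite[Theorem 1.2]{AKS}, who treat $-1\le\Delta_pv\le0$ for small $L$. These are sufficient conditions.

For $p=2$ one can use the Green function. Atar, Athreya and Chen \cite{AAC} compared the solution of $-\Delta v=1$ with the first eigenfunction under a sharp cone condition. The case $p=2$ of our two-sided bounds can also be deduced from Green function estimates such as Bogdan's \cite{B}. The main point of this paper is that the characterization holds for every $p$, where no representation formula is available.

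We rely on the interior estimates of Kilpel\"ainen and Mal\'y \cite{KM}, and on the work of Lewis and Nystr\"om \cite{LN1} for $\mu=0$. Several ideas in the proofs have earlier sources. Trudinger and Wang \cite{TW} obtained interior potential estimates from successive $p$-harmonic replacements. Test functions built from a quotient go back to Picone's identity and to D\'iaz and Sa\'a \cite{DS}. Hara \cite{Ha} recently used tests at several levels of the quotient to prove the principle for $\mu=0$ in uniform domains.

\subsection{Applications}
\subsubsection{Powers of the distance}
For $\mu=d^\gamma\,dx$, Corollary \ref{c:power} shows that the principle holds in $\Omega_1$ exactly when
\begin{equation}\label{e:crit}
\sup_{\xi\in\Gamma_1}\int_0^2\frac{r^{p+\gamma}}{U(\xi+re_n)^{p-1}}\,\frac{dr}r<\infty .
\end{equation}
Both \eqref{e:AS} and the hypothesis of \cite[Theorem 1.2]{AKS} imply this; see Remark \ref{r:AS}. The case $\gamma=0$ of the corollary gives the boundary behavior of the $p$-torsion function in every Lipschitz domain.

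\subsubsection{Cones}
Let $D$ be a circular cone, so that $U$ can be taken homogeneous, of degree $\alpha$ say \cite{To}. Let $\mu=d^\gamma\,dx$ and $a=(p+\gamma)/(p-1)$. By the same corollary, $v(te_n)$ is comparable as $t\to0$ to
\[
t^\alpha\ \text{ if }\alpha<a,\qquad t^\alpha\big(\log\tfrac1t\big)^{1/(p-1)}\ \text{ if }\alpha=a,\qquad t^a\ \text{ if }\alpha>a .
\]

\subsection{Future directions}
Two natural strengthenings are false. The pointwise estimate does not hold for all measures unless $p=2$ (Remark \ref{r:fail}). The characterization does not extend to all monotone operators of $p$-Laplace growth (Theorem \ref{t:counter}). We do not treat lower order terms or domains that are not Lipschitz. The main obstacle in rougher domains is the lower gradient bound in \eqref{e:grad}.

\section{Boundary Harnack for ordered solutions}\label{s:ordered}

Unless stated otherwise, the positive constants $c,C,N$ depend only on $n,p,L$ and may change from line to line. We write $X\approx Y$ for $cY\le X\le CY$, and $p'=p/(p-1)$. For $x\in D$ let $B^x=B_{\kappa d(x)}(x)$. Every $y\in6B^x$ satisfies $|y'-x'|<d(x)/2$ and $|d(y)-d(x)|<d(x)/2$.

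Put $\cA(a)=|a|^{p-2}a$. For $a,b\in\R^n$ we have the elementary relations
\begin{equation}\label{e:alg}
\begin{gathered}
(\cA(a)-\cA(b))\cdot(a-b)\approx(|a|+|b|)^{p-2}|a-b|^2,\\
|b|^p-|a|^p-p\cA(a)\cdot(b-a)\approx(|a|+|b|)^{p-2}|a-b|^2,\\
|\cA(a)-\cA(b)|\le C(|a|+|b|)^{p-2}|a-b| .
\end{gathered}
\end{equation}

Let $O$ be a box and $\mu\ge0$ a Radon measure on $O$. We write $v\in\cS(O,\mu)$ if $v\in W^{1,p}(O)$ and
\[
\begin{aligned}
-\Delta_pv&=\mu&&\text{weakly in }O,\\
v&>0&&\text{in }O,\\
v&=0&&\text{on the base of $O$, in the sense of traces.}
\end{aligned}
\]
If $\mu=0$ we write $v\in\cS(O)$. We always use the representative with $v(x)=\operatorname{ess\,liminf}_{y\to x}v(y)$, which is quasicontinuous. The measure $\mu$, and every smaller one, belongs to the dual of $W^{1,p}_0(O)$. Hence quasicontinuous functions in $W_0^{1,p}(O)$ are admissible test functions, and $v<\infty$ holds $\mu$-almost everywhere. For these facts, the comparison principle and the weak Harnack inequality, see \cite{HKM}.

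The next lemma collects what we quote about the homogeneous equation.

\begin{lemma}\label{l:LN}
There are $\beta_0,\theta_0\in(0,1/2)$ and $N\ge1$, depending only on $n,p,L$, with the following property. Let $h,k\in\cS(\Omega_r(\xi))$ and $0<\tau<1$. Then $h,k$ vanish continuously on $\Gamma_r(\xi)$, and for $x,y\in\Omega_{\tau r}(\xi)$
\begin{gather}
c\Big(\frac{d(x)}r\Big)^N\le\frac{h(x)}{h(\xi+\frac r2e_n)}\le C\Big(\frac{d(x)}r\Big)^{\beta_0},\label{e:growth}\\
\Big|\log\frac{k(x)}{h(x)}-\log\frac{k(y)}{h(y)}\Big|\le C\Big(\frac{|x-y|}r\Big)^{\beta_0},\label{e:bhp}
\end{gather}
where $c,C$ also depend on $\tau$. Moreover, in $\Omega_{\theta_0r}(\xi)$ the function $h$ is smooth and
\begin{equation}\label{e:grad}
|\nabla h|\approx h/d,\qquad|D^2h|\le Ch/d^2 .
\end{equation}
\end{lemma}

Estimate \eqref{e:growth} combines Harnack chains, the Carleson estimate and boundary H\"older continuity; see \cite[Section 2]{LN1}. Estimate \eqref{e:bhp} is \cite[Theorem 2]{LN1}, after a covering argument. The gradient bound is \cite[Lemma 4.28]{LN1}. It makes the equation uniformly elliptic at the scale $d$, so the bound on $D^2h$ follows from interior $C^{1,\alpha}$ and Schauder estimates.

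By \eqref{e:growth}, the function $U$ of Section \ref{s:main} can be obtained as a limit of normalized members of $\cS(\Omega_R)$ as $R\to\infty$. It satisfies \eqref{e:grad} in all of $D$. With the Caccioppoli inequality and \eqref{e:growth}, this gives
\begin{equation}\label{e:energy}
\int_{\Omega_r(\xi)}(U/d)^p\approx\int_{\Omega_r(\xi)}|\nabla U|^p\approx E(\xi,r)\approx E(\xi,r')\qquad(r\le r'\le2r).
\end{equation}

We shall add up many small perturbations of $U$. For this we need a Harnack inequality for $k/h-1$ rather than for $k/h$. We begin in the interior.

\begin{lemma}\label{l:int}
Let $T>1$ and $B=B_\rho(x)$ with $d(x)/T\le\rho\le\kappa d(x)$. Let $0<h\le k$ be $p$-harmonic in $4B$, with $k(x)\le Th(x)$ and $|\nabla h|\ge h/(Td)$ in $4B$. Then $\phi=k/h-1$ satisfies
\[
\sup_B\phi+d(x)\fint_B|\nabla\phi|\le C(T)\inf_B\phi .
\]
\end{lemma}

\begin{proof}
By the Harnack inequality and the interior gradient estimate, $|\nabla h|+|\nabla k|$ is comparable to $h(x)/d(x)$ in $2B$. The function $k-h\ge0$ solves the linear divergence form equation with matrix $\int_0^1D\cA(\nabla h+t\nabla(k-h))\,dt$. Its eigenvalues are comparable to $(|\nabla h|+|\nabla k|)^{p-2}$, hence to a constant. Apply Moser's Harnack inequality and the Caccioppoli inequality to $k-h$, and divide by $h$.
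\end{proof}

From now on $\theta=\theta_0/8$. Estimates of the following type are due to Lewis and Nystr\"om \cite{LN2}. We include a proof by explicit barriers.

\begin{lemma}\label{l:ordered}
Let $h,k\in\cS(\Omega_r(\xi))$ with $h\le k$, and put $\phi=k/h-1$. Then
\[
\sup_{\Omega_{\theta r}(\xi)}\phi\le C\inf_{\Omega_{\theta r}(\xi)}\phi .
\]
\end{lemma}

\begin{proof}
We may assume $\xi=0$ and $\theta r=1$, so that \eqref{e:grad} holds in $\Omega_8$. If $\phi\ge1$ in $\Omega_8$, the claim follows from \eqref{e:bhp}. Otherwise \eqref{e:bhp} gives $\phi\le C_1$ in $\Omega_8$, with $C_1=C_1(n,p,L)\ge1$. Put $\tau=\phi(e_n)$. Lemma \ref{l:int}, applied along Harnack chains, yields
\begin{equation}\label{e:chain}
c\tau d^N\le\phi\le C\tau d^{-N}\quad\text{in }\Omega_4 .
\end{equation}

\emph{The barriers.} For $\zeta\in\Gamma_2$ and $0<\rho\le1$ let
\[
\chi=\frac{|x'-\zeta'|^2}{\rho^2},\qquad H=\Big(\frac h{h(\zeta+\rho e_n)}\Big)^\sigma,\qquad Z=\Omega_\rho(\zeta)\cap\{d<\delta\rho\}.
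\]
By \eqref{e:growth} we can fix $\sigma>0$ so that $H\ge c(d/\rho)^{1/2}$ in $\Omega_\rho(\zeta)$. For small $\delta$ we also have $(1+\sigma)H\le1/4$ in $Z$. For constants $a$ and $t$ with $0<|t|\le C_1$, put
\[
V=h\big(a+t(\chi-H)\big),\qquad J=a+t\big(\chi-(1+\sigma)H\big),
\]
and suppose that $J\ge1/2$ in $Z$. Then
\begin{align*}
\nabla V&=J\nabla h+th\nabla\chi,\\
D^2V&=JD^2h-t\sigma(1+\sigma)\frac Hh\nabla h\otimes\nabla h
+t\big(\nabla\chi\otimes\nabla h+\nabla h\otimes\nabla\chi+hD^2\chi\big).
\end{align*}
If $\delta$ is small, $\nabla V\ne0$ in $Z$ by \eqref{e:grad}. So $\Delta_pV$ has the sign of $\tr(\cN(\nabla V)D^2V)$, where $\cN(z)=I+(p-2)z\otimes z/|z|^2$. We have $\tr(\cN(\nabla h)D^2h)=0$. Since $\cN$ is homogeneous of degree zero,
\[
|\cN(\nabla V)-\cN(\nabla h)|\le C\frac{|t|h|\nabla\chi|}{J|\nabla h|}\le\frac{C|t|d}{J\rho}.
\]
Using \eqref{e:grad} again, we find
\[
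\frac1t\tr\big(\cN(\nabla V)D^2V\big)\le\frac h{d^2}\Big(C\frac d\rho-c\Big(\frac d\rho\Big)^{1/2}\Big)<0\quad\text{in }Z,
\]
once $\delta=\delta(n,p,L)$ is fixed small enough. Thus $V$ is $p$-superharmonic in $Z$ if $t>0$ and $p$-subharmonic if $t<0$. For $t=0$ it is $p$-harmonic. It always vanishes on the base of $Z$.

\emph{The lower bound.} Take $\rho=1$ and $\zeta\in\Gamma_1$. Let $s=c\tau$, with $c$ so small that $s\le1/2$ and $s\le\phi$ in $\Omega_4\cap\{d\ge\delta\}$. The subsolution $V=h\big(1+s(\frac12-\chi+H)\big)$ is at most $h$ on the side of $Z$ and at most $(1+s)h$ on its top. Hence $V\le k$ in $Z$, and $\phi\ge s/2$ on the axis $\{x'=\zeta'\}\cap Z$. As $\zeta$ is arbitrary, $\phi\ge c\tau$ in $\Omega_1$.

\emph{The upper bound.} Let $S(s)=\sup_{\Omega_s}\phi$ and $1\le s_1<s_2\le2$. Take $\rho=s_2-s_1$, $\zeta\in\Gamma_{s_1}$ and $t=S(s_2)$. By \eqref{e:chain}, $\phi\le\Lambda:=C\tau(\delta\rho)^{-N}$ in $\Omega_4\cap\{d\ge\delta\rho\}$. The supersolution $V=h\big(1+\Lambda+t(\frac14+\chi-H)\big)$ lies above $k$ on the side and the top of $Z$. Hence $\phi\le\Lambda+t/4$ on the axis of $Z$, and
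\[
S(s_1)\le\tfrac14S(s_2)+C\tau(s_2-s_1)^{-N}.
\]
Lemma \ref{l:iter} gives $S(1)\le C\tau$.
\end{proof}

\section{Boundary Harnack in Lipschitz domains}\label{s:lip}

In Sections \ref{s:lip}--\ref{s:holder} we have $v\in\cS(\Omega_8,\mu)$, and we write
\[
w=\frac vU,\qquad m(\xi,r)=\inf_{\Omega_r(\xi)}w,\qquad m_0=\inf_{\Omega_2}w\le v(e_n).
\]

\begin{theorem}\label{t:main}
Let $1<p<\infty$, let $L$ be arbitrary, and let $v\in\cS(\Omega_8,\mu)$. There is $C=C(n,p,L)$ such that
\begin{align}
\sup_{\Omega_1}\frac vU&\le C\Big(m_0+\sup_{\Omega_2}\bV\mu\Big),\label{e:suff}\\
\sup_{\Omega_2}\bV\mu&\le C\sup_{\Omega_4}\frac vU.\label{e:nec}
\end{align}
In particular, $v/U$ is bounded near the origin if and only if $\bV\mu$ is.
\end{theorem}

The proof has the following parts.
\begin{itemize}
\item Lemma \ref{l:inf} records consequences of the weak Harnack inequality.
\item Lemma \ref{l:up} bounds the gap between $v$ and its $p$-harmonic replacement in one box, linearly in $\mu$.
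\item Lemma \ref{l:tele} transfers these bounds to a single point, where they can be added over the scales.
\item Lemma \ref{l:low} shows that the mass in a box forces $m(\xi,r)$ to increase, again linearly in $\mu$.
\end{itemize}

Scales smaller than $d(x)$ are handled by \cite[Theorem 1.6]{KM}; see also \cite[Chapter 21]{HKM}. Let $\bW_\rho\mu(x)$ be the Wolff integral over $(0,\rho)$. If $u\ge0$ and $-\Delta_pu=\mu$ in $B_{3\rho}(x)$, then
\begin{equation}\label{e:KM0}
c\bW_\rho\mu(x)\le u(x)\le C\inf_{B_\rho(x)}u+C\bW_{2\rho}\mu(x).
\end{equation}
In particular, for $x\in\Omega_2$,
\begin{equation}\label{e:KM}
c\,\frac{\bW\mu(x)}{U(x)}\le w(x)\le C\inf_{B^x}w+C\,\frac{\bW\mu(x)}{U(x)} .
\end{equation}

\begin{lemma}\label{l:inf}
There is $s_0=s_0(n,p,L)>0$ such that, for $\xi\in\Gamma_2$, $0<\rho\le r\le4$ and $x\in\Omega_r(\xi)$,
\begin{gather*}
\inf_{B^x}w\le C\Big(\frac r{d(x)}\Big)^Nm(\xi,r),\qquad m(\xi,\rho)\le C\Big(\frac r\rho\Big)^Nm(\xi,r),\\
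\fint_{\Omega_r(\xi)}w^{s_0}\le Cm(\xi,r)^{s_0}.
\end{gather*}
In particular $0<m(\xi,\rho)\le C\rho^{-N}m_0$.
\end{lemma}

\begin{proof}
Let $y=\xi+\frac54re_n$, so that $B^y\subset\Omega_{3r/2}(\xi)\setminus\Omega_{9r/8}(\xi)$. Let $k$ be the $p$-capacitary potential of the closure of $\frac12B^y$ in $\Omega_{3r/2}(\xi)$. By comparison, $v\ge k\inf_{B^y}v$. A radial barrier, the Harnack inequality and \eqref{e:bhp} give $k\ge cU/U(y)$ in $\Omega_r(\xi)$. Hence $\inf_{B^y}w\le Cm(\xi,r)$.

Join $B^x$ to $B^y$ by a Harnack chain of at most $C(1+\log(r/d(x)))$ balls. The weak Harnack inequality for $v$ and the Harnack inequality for $U$ give the first estimate. The second follows on taking $x=\xi+\frac\rho2e_n$. For the third, cover $\Omega_r(\xi)$ by balls $B^x$ with bounded overlap and use the weak Harnack inequality in each. For small $s_0$ the integral of $w^{s_0}$ is then at most $Cm(\xi,r)^{s_0}\int_{\Omega_{3r/2}(\xi)}(r/d)^{Ns_0}$, and we take $Ns_0\le1/2$. Finally, $m(\xi,4)\le m_0$ because $\Omega_2\subset\Omega_4(\xi)$.
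\end{proof}

Let $O=\Omega_r(\xi)$ with $\xi\in\Gamma_2$ and $r\le4$. The \emph{replacement} of $v$ in $O$ is the $p$-harmonic function $h$ with $h-v\in W_0^{1,p}(O)$. By comparison $m(\xi,r)U\le h\le v$, so $h\in\cS(O)$.

\begin{lemma}\label{l:up}
Let $h$ be the replacement of $v$ in $O$. If $T\ge1$ and $v\ge Th$ on a measurable set $F\subset O$, then
\[
(T^p-1)\int_F|\nabla h|^p\le C(p)\int_Ov\,d\mu .
\]
\end{lemma}

\begin{proof}
Assume $T>1$. Put $t=\min\{T-1,1\}$ and $\lambda=T/(1+t)\ge1$, so that $T^p-1\le Ct\lambda^p$. Let
\begin{gather*}
k=\lambda h,\qquad q=v/k,\qquad\phi=\min\{(q-1)_+,t\},\qquad G=\{1<q<1+t\},\\
a=\nabla v/v,\qquad b=\nabla k/k,\qquad z=a-b=\nabla q/q,\qquad\cB=\cA(a)-\cA(b).
\end{gather*}
The functions $v\phi$, $k(1+\phi)^p\phi$ and $k\phi^2$ have gradients bounded by $C(|\nabla v|+|\nabla k|)$, and they lie between $0$ and $C(v-h)$. So they belong to $W_0^{1,p}(O)$.

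Test the equation for $v$ with the first and the equation for $k$ with the second. This gives $\int_OI\le t\int_Ov\,d\mu$, where
\[
I=\cA(\nabla v)\cdot\nabla(v\phi)-\cA(\nabla k)\cdot\nabla\big(k(1+\phi)^p\phi\big).
\]
On $\{q\le1\}$ we have $I=0$. On $G$, by convexity,
\[
I=v^p\Big[\phi\big(|a|^p-|b|^p-p\cA(b)\cdot z\big)+q\,\cB\cdot z\Big]\ge k^p\,\cB\cdot z .
\]
On $\{q\ge1+t\}$, again by convexity,
\[
I=t\big(|\nabla v|^p-(1+t)^p|\nabla k|^p\big)\ge tp(1+t)^{p-1}\cA(\nabla k)\cdot\nabla\big(v-(1+t)k\big).
\]
The last expression has integral zero over this set, because $(v-(1+t)k)_+\in W_0^{1,p}(O)$. Therefore
\begin{equation}\label{e:pic}
\int_Gk^p\,\cB\cdot z\le t\int_Ov\,d\mu .
\end{equation}

Next, test the equation for $k$ with $k\phi^2$. Since $q\le2$ on $G$,
\[
\int_O\phi^2|\nabla k|^p=-2\int_Gk^p\phi\,q\,\cA(b)\cdot z\le4\int_Gk^p\phi|b|^{p-1}|z| .
\]
We claim that $4\phi|b|^{p-1}|z|\le\frac12\phi^2|b|^p+C\,\cB\cdot z$. If $|z|\le|b|$, then $\cB\cdot z\approx|b|^{p-2}|z|^2$ by \eqref{e:alg}, and the claim is Young's inequality. If $|z|>|b|$, then $\cB\cdot z\approx|z|^p$, and the claim follows from $\phi\le1$.

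With \eqref{e:pic} we conclude that $\int_O\phi^2|\nabla k|^p\le Ct\int_Ov\,d\mu$. On $F$ we have $\phi=t$, so $t\lambda^p\int_F|\nabla h|^p\le C\int_Ov\,d\mu$.
\end{proof}

\begin{lemma}\label{l:tele}
Let $x\in\Omega_2$ and $0<R\le1$, with $d(x)<\theta^2R$. Put $r_j=\theta^jR$ and $O_j=\Omega_{r_j}(\bar x)$, and define $\ell\ge0$ by $r_{\ell+3}\le d(x)<r_{\ell+2}$. There are numbers $t_0\le t_1\le\dots\le t_{\ell+1}$ such that
\[
t_0\le CR^{-N}m_0,\qquad w(x)\le Ct_{\ell+1}+C\,\bW\mu(x)/U(x),
\]
and, for $0\le j\le\ell$,
\begin{equation}\label{e:step}
t_j\ge m(\bar x,r_j),\qquad t_{j+1}^p-t_j^p\le\frac C{E(\bar x,r_j)}\int_{O_j}v\,d\mu .
\end{equation}
\end{lemma}

\begin{proof}
For $j\le\ell$ let $h_j$ be the replacement of $v$ in $O_j$, and put $t_j=h_j(x)/U(x)\ge m(\bar x,r_j)$. By \eqref{e:bhp} and \eqref{e:grad},
\begin{equation}\label{e:hj}
h_j\approx t_jU,\qquad|\nabla h_j|\approx t_jU/d\qquad\text{in }O_{j+1}.
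\end{equation}
As $h_0\le v$, it follows that $t_0\le Cm(\bar x,r_1)\le CR^{-N}m_0$.

Let $j<\ell$. By comparison, $h_j\le h_{j+1}\le v$ in $O_{j+1}$. Take $F=O_{j+2}$, which contains $x$, and $T=\inf_Fh_{j+1}/h_j$. Lemma \ref{l:ordered} in $O_{j+1}$ gives $t_{j+1}/t_j-1\le C(T-1)$. Hence
\begin{equation}\label{e:T}
t_{j+1}^p-t_j^p\le C(T^p-1)t_j^p .
\end{equation}
For $j=\ell$ take $F=B^x\subset O_{\ell+1}$ and $T=\inf_Fv/h_\ell$, and define $t_{\ell+1}=Tt_\ell$. Then \eqref{e:T} holds trivially.

In both cases $v\ge Th_j$ on $F$. Also $\int_F|\nabla h_j|^p\ge ct_j^pE(\bar x,r_j)$, by \eqref{e:hj} and \eqref{e:energy}. So \eqref{e:step} follows from \eqref{e:T} and Lemma \ref{l:up}. Finally $\inf_{B^x}w\le Ct_{\ell+1}$ by \eqref{e:hj}, and \eqref{e:KM} gives the bound on $w(x)$.
\end{proof}

\begin{lemma}\label{l:low}
There is $\epsilon=\epsilon(p)\in(0,p-1)$ such that, for $\xi\in\Gamma_2$ and $0<r\le2$,
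\[
\frac1{E(\xi,r)}\int_{\Omega_r(\xi)}w^{\epsilon+1-p}\,U\,d\mu\le C\big(m(\xi,r)^\epsilon-m(\xi,2r)^\epsilon\big).
\]
\end{lemma}

\begin{proof}
Both sides are homogeneous of degree $\epsilon$ in $v$, so assume $m(\xi,2r)=1$. Put $\tau=m(\xi,r)-1$. By Lemma \ref{l:inf}, $0\le\tau\le C$.

Fix $j\ge1$ and let $\nu$ be the restriction of $\mu$ to $\Omega_r(\xi)\cap\{w\le j\}$. In $O=\Omega_{2r}(\xi)$ solve
\[
-\Delta_pk=\nu,\qquad k-U\in W_0^{1,p}(O).
\]
By comparison, $U\le k\le v$. Thus $(k-jU)_+\in W_0^{1,p}(O)$ vanishes $\nu$-almost everywhere. Testing the equations for $k$ and $jU$ with this function shows that it is zero. So $q=k/U$ satisfies $1\le q\le\min\{w,j\}$.

We first estimate $q$ in the shell $\Sigma=\Omega_{7r/4}(\xi)\setminus\Omega_{5r/4}(\xi)$. The function $k$ is $p$-harmonic in $O\setminus\overline{\Omega_r(\xi)}$. This set contains $\Omega_{r/8}(\zeta)$ for $\zeta$ in the base of $\Sigma$, and it contains $\frac4{10}B^x$ for $x\in\Sigma$. Moreover, any two points of $\Sigma\cap\{d\ge\theta r/16\}$ are joined by a chain of boundedly many balls $\frac1{10}B^x$, $x\in\Sigma$. Hence \eqref{e:bhp} and the Harnack inequality give $\sup_\Sigma q\le C\inf_\Sigma q$. The comparison principle gives $q\ge\inf_\Sigma q$ in $\Omega_r(\xi)$, so $\inf_\Sigma q\le1+\tau$. In particular $q\le C$ in $\Sigma$. We can now apply Lemmas \ref{l:int} and \ref{l:ordered} to the pair $U\le k$ in the same balls and boxes. This gives
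\begin{equation}\label{e:shell}
q(x)-1+d(x)\fint_{\frac1{10}B^x}|\nabla q|\le C\inf_\Sigma(q-1)\le C\tau\qquad(x\in\Sigma).
\end{equation}

Let $0\le\eta\le1$ equal $1$ in $\Omega_{5r/4}(\xi)$ and $0$ in $O\setminus\Omega_{7r/4}(\xi)$, with $|\nabla\eta|\le C/r$. Test the equation for $k$ with $\eta Uq^{\epsilon+1-p}$ and the equation for $U$ with $\eta Uq^\epsilon$. Both are admissible because $1\le q\le j$. Write $a=\nabla k/k$, $b=\nabla U/U$, $z=a-b$ and $\cB=\cA(a)-\cA(b)$. Subtraction gives
\[
\int Uq^{\epsilon+1-p}\,d\nu=\int_OU^pq^\epsilon\Big[\cB\cdot\nabla\eta+\eta\,(\epsilon\,\cB\cdot z-Q)\Big],
\]
where
\[
Q=|b|^p-\cA(a)\cdot\big(b-(p-1)z\big)=|b|^p-|a|^p-p\cA(a)\cdot(b-a).
\]
By \eqref{e:alg} we can fix $\epsilon$ so small that $\epsilon\,\cB\cdot z\le Q$ for all $a,b$.

In $\Sigma$ we have $|b|\approx1/d$ and $|a|\le C/d$, so $|\cB|\le Cd^{2-p}|\nabla q|$. Cover $\Sigma$ by balls $\frac1{10}B^x$ with bounded overlap. Then \eqref{e:shell} and \eqref{e:energy} yield
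\[
\int Uq^{\epsilon+1-p}\,d\nu\le\frac{C\tau}r\int_OU^pd^{1-p}\le C\tau E(\xi,r).
\]
Now $w^{\epsilon+1-p}\le q^{\epsilon+1-p}$ and $\tau\le C((1+\tau)^\epsilon-1)$. Let $j\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
\emph{Necessity.} Let $x\in\Omega_2$. For $r>d(x)$ we have $m(\bar x,r)\le w(x)$. So for every $s>0$,
\begin{equation}\label{e:sum}
\int_{d(x)}^2\big(m(\bar x,r)^s-m(\bar x,2r)^s\big)\frac{dr}r\le\int_{d(x)}^{2d(x)}m(\bar x,r)^s\,\frac{dr}r\le w(x)^s .
\end{equation}
Put $S=\sup_{\Omega_4}w$. Lemma \ref{l:low} and \eqref{e:sum} with $s=\epsilon$ give $\bP\mu(x)\le CS^{p-1-\epsilon}w(x)^\epsilon\le CS^{p-1}$. Together with \eqref{e:KM}, this proves \eqref{e:nec}.

\emph{Sufficiency.} Let $K=\sup_{\Omega_2}\bV\mu<\infty$ and $S(t)=\sup_{\Omega_t}w$. Assume first that $S(2)<\infty$. Take $1\le s<t\le2$, $x\in\Omega_s$ and $R=t-s$. If $d(x)\ge\theta^2R$, then \eqref{e:KM} and Lemma \ref{l:inf} give $w(x)\le C(R^{-N}m_0+K)$.

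If $d(x)<\theta^2R$, we use Lemma \ref{l:tele}. The intervals $(r_j,2r_j)$, $0\le j\le\ell$, are disjoint and lie in $(d(x),2)$. So by \eqref{e:energy},
\begin{equation}\label{e:disc}
\sum_{j=0}^\ell\frac1{E(\bar x,r_j)}\int_{O_j}U\,d\mu\le C\,\bP\mu(x).
\end{equation}
Since $O_j\subset\Omega_t$, we have $v\le S(t)U$ there. Summing \eqref{e:step} gives
\[
w(x)^p\le C(R^{-N}m_0+K)^p+CS(t)K^{p-1}.
\]
By Young's inequality, in both cases
\[
S(s)\le\tfrac12S(t)+C(m_0+K)(t-s)^{-N}.
\]
Lemma \ref{l:iter} now gives \eqref{e:suff}.

To remove the assumption $S(2)<\infty$, let $\mu_j$ be the restriction of $\mu$ to $\{w\le j\}$, for $j\ge0$. Solve $-\Delta_pv_j=\mu_j$ with $v_j-v\in W_0^{1,p}(\Omega_8)$. Then $0\le v_0\le v_j\le v$, the $v_j$ are bounded in $W^{1,p}(\Omega_8)$, and
\[
\int_{\Omega_8}\big(\cA(\nabla v)-\cA(\nabla v_j)\big)\cdot\nabla(v-v_j)\le\int_{\{w>j\}}(v-v_0)\,d\mu\to0,
\]
because $v-v_0\in L^1(\mu)$. By \eqref{e:alg}, $v_j\to v$ in $W^{1,p}(\Omega_8)$. In particular $v_j\in\cS(\Omega_8,\mu_j)$ for large $j$.

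Let $H_j\in\cS(\Omega_8)$ have the boundary values of $v+jU$. Then $H_j\ge jU$, so $(v_j-H_j)_+\in W_0^{1,p}(\Omega_8)$ vanishes $\mu_j$-almost everywhere. Testing with it gives $v_j\le H_j$. Hence $v_j/U$ is bounded in $\Omega_2$, by \eqref{e:bhp}. The case already treated gives $v_j\le C(m_0+K)U$ in $\Omega_1$. In the limit this holds for $v$ almost everywhere, and so everywhere by our choice of representative.

The last assertion follows by rescaling $\Omega_{8\rho}$ to $\Omega_8$. The part of $\bP\mu$ that comes from $r>2\rho$ is bounded, since testing with a cutoff times $U$ shows that $\int_{\Omega_4}U\,d\mu<\infty$.
\end{proof}

\begin{corollary}\label{c:two}
Let $u\in\cS(\Omega_8,\nu)$ and $v\in\cS(\Omega_8,\mu)$ both have infimum $1$ on $B^{e_n}$. If $\bV\mu,\bV\nu\le K$ in $\Omega_2$, then
\[
\frac{v}{C(1+K)}\le u\le C(1+K)\,v\quad\text{in }\Omega_1 .
\]
\end{corollary}

\begin{proof}
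By Lemma \ref{l:inf}, $m_0\approx1$ for both functions. So by \eqref{e:suff} both lie between $cU$ and $C(1+K)U$ in $\Omega_1$.
\end{proof}

\section{Pointwise growth of the quotient}\label{s:point}

Under a reverse H\"older condition on the right hand side, the suprema in Theorem \ref{t:main} can be removed.

\begin{theorem}\label{t:point}
Let $v\in\cS(\Omega_8,\mu)$ with $\mu=f\,dx$, and put $\hat f(x)=d(x)f(x)$. Suppose that
\begin{equation}\label{e:RH}
\Big(\fint_{\Omega_{2r}(\xi)}\hat f^{\,p'}\Big)^{1/p'}\le K\fint_{\Omega_r(\xi)}\hat f<\infty\qquad(\xi\in\Gamma_2,\ 0<r\le2).
\end{equation}
Then there is $C=C(n,p,L,K)$ such that, for every $x\in\Omega_2$,
\begin{equation}\label{e:point}
C^{-1}\big(m_0+\bV\mu(x)\big)\le\frac{v(x)}{U(x)}\le C\big(m_0+\bV\mu(x)\big).
\end{equation}
\end{theorem}

\begin{proof}
Constants may now depend on $K$. Fix $x$, let $\xi=\bar x$, and for $r\le2$ write
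\[
O=\Omega_r(\xi),\qquad m(r)=m(\xi,r),\qquad E=E(\xi,r),\qquad\lambda(r)=\frac1E\int_OUf .
\]
Let $\|\hat f\|$ be the norm of $\hat f$ in $L^{p'}(\Omega_{2r}(\xi))$.

\emph{The lower bound.} Let $G=O\cap\{d\ge\delta r\}\cap\{w\le m(r)/\delta\}$. By Lemma \ref{l:inf}, $|O\setminus G|\le(\delta+C\delta^{s_0})|O|$. By H\"older's inequality and \eqref{e:RH} we can therefore fix $\delta$ so that $\int_G\hat f\ge\frac12\int_O\hat f\ge cr^{n/p}\|\hat f\|$. On $G$ we have $U/d\ge c(E/r^n)^{1/p}$. With H\"older's inequality and \eqref{e:energy} we get
\begin{equation}\label{e:lam}
cE^{1/p}\|\hat f\|\le\int_GUf\le\lambda(r)E\le CE^{1/p}\|\hat f\| .
\end{equation}
Restrict the integral in Lemma \ref{l:low} to $G$ and multiply by $m(r)^{p-1-\epsilon}$. Since $m(r)\ge m(2r)$, this gives
\begin{equation}\label{e:ode}
\lambda(r)\le C\big(m(r)^{p-1}-m(2r)^{p-1}\big).
\end{equation}
By \eqref{e:sum}, $\bP\mu(x)\le Cw(x)^{p-1}$. With \eqref{e:KM} and $m_0\le w(x)$, the lower bound follows.

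\emph{An energy bound.} We claim that for $r\le1$
\begin{equation}\label{e:ven}
\int_O|\nabla v|^p\le Cm(r)^pE .
\end{equation}
After translating, dilating and multiplying $U$ and $v$ by constants, we may assume that $\xi=0$ and $r=E=m(r)=1$. Then $\|\hat f\|\le C$ by \eqref{e:lam} and \eqref{e:ode}, and $\int_{\Omega_2}v^{s_0}\le C$ by Lemma \ref{l:inf}.

Put $I(t)=\int_{\Omega_t}|\nabla v|^p$ and let $1\le s<t\le2$. Hardy's inequality on vertical segments gives $\int_{\Omega_t}vf\le\|v/d\|_{L^p(\Omega_t)}\|\hat f\|\le CI(t)^{1/p}$. Test with $\eta^pv$, where $\eta$ is a cutoff between $\Omega_s$ and $\Omega_t$, to obtain
\[
I(s)\le C(t-s)^{-p}\int_{\Omega_t}v^p+CI(t)^{1/p}.
\]
As $v$ vanishes on the base, $\|v\|_{L^{p_1}(\Omega_t)}^p\le CI(t)$ for some $p_1>p$. Splitting the integral at a level $M\ge1$, we find
\[
\int_{\Omega_t}v^p\le CM^p+CM^{-s_0(1-p/p_1)}I(t).
\]
Take for $M$ a large multiple of a suitable negative power of $t-s$. Then $I(s)\le\frac12I(t)+C(t-s)^{-N}$, and Lemma \ref{l:iter} proves \eqref{e:ven}.

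\emph{The upper bound.} If $d(x)\ge\theta^2$, use \eqref{e:KM} and Lemma \ref{l:inf}. Otherwise apply Lemma \ref{l:tele} with $R=1$. Hardy's inequality, \eqref{e:ven} and \eqref{e:lam} give
\[
\int_Ov\,d\mu\le Cm(r)E^{1/p}\|\hat f\|\le Cm(r)\lambda(r)E .
\]
So by \eqref{e:step},
\[
t_{j+1}^{p-1}-t_j^{p-1}\le\frac{t_{j+1}^p-t_j^p}{t_j}\le C\lambda(r_j).
\]
Summing and using \eqref{e:disc}, we get $t_{\ell+1}^{p-1}\le Cm_0^{p-1}+C\bP\mu(x)$. This completes the proof.
\end{proof}

\begin{corollary}\label{c:power}
Let $\gamma>-2+1/p$ and $v\in\cS(\Omega_8,f\,dx)$, with $K^{-1}d^\gamma\le f\le Kd^\gamma$. Then for $x\in\Omega_1$, with constants depending on $n,p,L,K,\gamma$,
\[
v(x)\approx U(x)\Big(m_0^{p-1}+\int_{d(x)}^2\frac{r^{p+\gamma}}{U(\bar x+re_n)^{p-1}}\,\frac{dr}r\Big)^{1/(p-1)} .
\]
In particular, $v/U$ is bounded in $\Omega_1$ if and only if \eqref{e:crit} holds.
\end{corollary}

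\begin{proof}
Condition \eqref{e:RH} holds because $(1+\gamma)p'>-1$. By \eqref{e:lam}, $\lambda(r)\approx r^{p+\gamma}U(\bar x+re_n)^{1-p}$. Also $\bW\mu(x)^{p-1}\approx d(x)^{p+\gamma}$, so $(\bW\mu(x)/U(x))^{p-1}\approx\lambda(d(x))\le C\bP\mu(x)$.
\end{proof}

This is the full range of $\gamma$ for solutions in $W^{1,p}$, since $d^\gamma$ is not in the dual of $W_0^{1,p}$ when $\gamma\le-2+1/p$.

\begin{remark}\label{r:AS}
Let $M>L$, and let $\alpha_1\ge1$ be the homogeneity of the positive $p$-harmonic function in $\{x_n>M|x'|\}$. Comparison with its translates gives $U\ge cd^{\alpha_1}$ in $\Omega_4$, with $c$ depending also on $M$. Suppose that
\[
0\le f\le d^\gamma\qquad\text{and}\qquad p+\gamma>(p-1)\alpha_1 .
\]
The computation above shows that $\bV(f\,dx)$ is bounded, so Corollary \ref{c:two} applies. Here $\gamma>-1$, so $f$ is integrable. Testing with $\eta^p(v-\delta)_+$ and letting $\delta\to0$ then shows that a solution vanishing continuously on the base lies in $W^{1,p}$ of smaller boxes. For $p=2$ we recover, after scaling and covering, the theorem of \cite{AS} under \eqref{e:AS}. For $\gamma=0$ we recover \cite[Theorem 1.2]{AKS}, since $\alpha_1\to1$ as $M\to0$.
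\end{remark}

\begin{remark}\label{r:fail}
For $p\ne2$, estimate \eqref{e:point} does not hold for all measures. In the half-space, where $U=x_n$, take $v=\min\{x_n/\delta,1\}$. Then $\mu$ is $\delta^{1-p}$ times surface measure on $\{x_n=\delta\}$. At $x=te_n$ with $2\delta<t<1$,
\[
w(x)=1/t,\qquad m_0=1/2,\qquad\bW\mu(x)=0,\qquad\bP\mu(x)\approx\delta^{2-p}/t .
\]
Let $\delta\to0$ and then $t\to0$. The lower bound in \eqref{e:point} fails if $p>2$, and the upper bound fails if $p<2$.
\end{remark}

\section{H\"older continuity of the quotient}\label{s:holder}

The next theorem gives the exact condition behind \cite[Corollary 3.12]{AS}, for nonnegative right hand sides.

\begin{theorem}\label{t:holder}
Let $v\in\cS(\Omega_8,\mu)$. Then $v/U$ is H\"older continuous in some box $\Omega_\rho$ if and only if there are $\rho,\beta,K>0$ such that
\begin{equation}\label{e:morrey}
\int_{D\cap B_r(x)}U\,d\mu\le Kr^{n-p+\beta}\,U(x+re_n)^p\qquad(x\in\Omega_\rho,\ 0<r<\rho).
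\end{equation}
\end{theorem}

\begin{proof}
Constants and exponents may now depend on $v$. Both properties are local, so we may rescale and shrink boxes freely. If $r\ge2\kappa d(x)$, then $D\cap B_r(x)\subset\Omega_{Cr}(\bar x)$, $\Omega_r(\bar x)\subset B_{Cr}(x)$ and $U(x+re_n)\approx U(\bar x+re_n)$. So near the origin \eqref{e:morrey} is equivalent to the pair of conditions
\begin{align}
\int_{\Omega_r(\xi)}U\,d\mu&\le Cr^\beta E(\xi,r),\label{e:M1}\\
\Theta:=\frac{\mu(B_r(x))}{r^{n-p}U(x)^{p-1}}&\le Cr^\beta\qquad(r\le2\kappa d(x)).\label{e:M2}
\end{align}

Suppose that $w\in C^\beta(\Omega_8)$ with $\beta\le1$. Near the origin $w$ lies between positive constants, so Lemma \ref{l:low} gives \eqref{e:M1}. Let $x\in\Omega_1$ and $s=r/d(x)\le2\kappa$. From \eqref{e:M1} we get
\[
\Theta\le Cd(x)^\beta s^{-n}=Cr^\beta s^{-n-\beta}.
\]
If $s\le\kappa$, apply the lower bound in \eqref{e:KM0} to $v-\inf_{B_{6r}(x)}v$. This gives
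\[
\Theta^{1/(p-1)}\le\frac C{U(x)}\osc_{B_{6r}(x)}v\le C(r^\beta+s)\le Cs^\beta .
\]
For $\kappa<s\le2\kappa$, the bound $\Theta^{1/(p-1)}\le Cs^\beta$ follows from the previous display. In a suitable geometric mean of the two bounds the powers of $s$ cancel. This proves \eqref{e:M2} with a smaller $\beta$.

Conversely, assume \eqref{e:M1} and \eqref{e:M2} for $\xi\in\Gamma_2$, $x\in\Omega_2$ and $r\le2$. Then $\bV\mu$ is bounded, so $w\approx1$ in $\Omega_1$ by Theorem \ref{t:main}. Let $x\in\Omega_{3/4}$ and $7r\le\kappa d(x)$. Apply the upper bound in \eqref{e:KM0}, with $\rho=2r$, to $v-\inf_{B_{7r}(x)}v$ at each point of $B_r(x)$. With \eqref{e:M2} this gives
\[
\osc_{B_r(x)}v\le(1-c)\osc_{B_{7r}(x)}v+CU(x)r^{\beta/(p-1)} .
\]
Iterating and using \eqref{e:grad} for $U$, we find $\beta_1>0$ such that
\begin{equation}\label{e:osc1}
\osc_{B_r(x)}w\le C(r/d(x))^{\beta_1}\qquad(r\le\kappa d(x)).
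\end{equation}

We claim that for some $\beta_2>0$,
\begin{equation}\label{e:osc2}
\osc_{B^x}w\le Cd(x)^{\beta_2}\qquad(x\in\Omega_{1/2}).
\end{equation}
We may assume that $\delta=d(x)$ is small. Let $R=\delta^{1-\sigma}$ with $\sigma>0$ to be fixed, and let $h$ be the replacement of $v$ in $\Omega_R(\bar x)$. Then $h\approx U$. For $y\in B^x$ and $F=B_{\delta^{1+\sigma}}(y)\subset2B^x$, estimates \eqref{e:grad} and \eqref{e:growth} give $\int_F|\nabla h|^p\ge c\delta^{N\sigma}E(\bar x,R)$. By Lemma \ref{l:up} and \eqref{e:M1}, at some point of $F$ we have
\[
0\le w-h/U\le CR^\beta\delta^{-N\sigma}\le C\delta^{\beta/2},
\]
if $\sigma$ is fixed small enough. Moreover $\osc_Fw\le C\delta^{\sigma\beta_1}$ by \eqref{e:osc1}, and $\osc_{2B^x}(h/U)\le C\delta^{\sigma\beta_0}$ by \eqref{e:bhp}. So $w(y)$ differs from $h(x)/U(x)$ by at most $C\delta^{\beta_2}$, which proves \eqref{e:osc2}.

With $\beta_3=\min\{\beta_1,\beta_2\}$, the two estimates give, for $y\in B^x$,
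\[
|w(x)-w(y)|\le C\min\Big\{\frac{|x-y|}{d(x)},\,d(x)\Big\}^{\beta_3}\le C|x-y|^{\beta_3/2}.
\]
Any two points $x,y$ near the origin are joined by a chain of balls $B^z$ with radii at most $C|x-y|$ and boundedly many balls of each dyadic size. Summing along the chain shows that $w$ is H\"older continuous.
\end{proof}

\section{Other elliptic operators}

The interior estimate \eqref{e:KM0} holds for every operator $\operatorname{div}\cA(x,\nabla v)$ in the class of \cite{HKM}: strictly monotone, homogeneous of degree $p-1$, and with the growth and coercivity of $\Delta_p$. So does the boundary Harnack inequality for $\mu=0$ \cite[Theorem 6]{Ha}. Theorem \ref{t:main} is more sensitive. The operator
\[
\mathcal Lv=\partial_x(v_x^3)+\partial_y(v_y^3)
\]
belongs to this class, with $n=2$ and $p=4$. The function $U=y$ solves $\mathcal LU=0$ in the half-plane $\{y>0\}$.

\begin{theorem}\label{t:counter}
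There is a Lipschitz function $v$ on $\{y>0\}$ such that $y/2\le v\le2y$ and $\mu=-\mathcal Lv\ge0$, while $\bP\mu(0,t)\to\infty$ as $t\to0$.
\end{theorem}

\begin{proof}
Fix $\chi\in C_c^\infty((1,2))$ with $\chi\ge0$ and $\chi\not\equiv0$. Fix a smooth $\zeta$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Let $T(s)=s-s^2/2$ for $s\le1$ and $T(s)=1/2$ for $s\ge1$. With $r_j=2^{-j}$, put
\[
\phi_j(x,y)=\frac{r_j}j\,\chi\Big(\frac x{r_j}\Big)\,T\Big(\frac y{r_j}\Big)\,\zeta\Big(\frac y{jr_j}\Big).
\]
These functions have disjoint supports, and $\phi_j=0$ for $y\ge2jr_j$. They satisfy $|\nabla\phi_j|\le C/j$ and
\[
(\partial_x\phi_j)^2|\partial_{xx}\phi_j|\le\frac C{j^3r_j},\qquad
-\partial_{yy}\phi_j\ge\frac{\chi(x/r_j)}{jr_j}\mathbf 1_{\{y<r_j\}}-\frac C{j^3r_j}.
\]
Let $v=\Phi(y)+\sum_{j\ge j_0}\phi_j$, where $\Phi(0)=0$, $\Phi'(0)=1$ and
\[
\Phi''=-M\sum_{j\ge j_0}\frac1{j^3r_j}\mathbf 1_{(0,2jr_j)} .
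\]
Both sums are locally finite in $\{y>0\}$, so $v$ is locally $C^{1,1}$ there. Note that $\int|\Phi''|=2M\sum_{j\ge j_0}j^{-2}$. Choose first $M$ and then $j_0$ large. Then $1/2\le v_y\le2$, and
\[
-\mathcal Lv=-3v_y^2v_{yy}-3v_x^2v_{xx}\ge\frac34\sum_{j\ge j_0}\frac{\chi(x/r_j)}{jr_j}\mathbf 1_{\{y<r_j\}} .
\]
Hence $\int_{\Omega_{2r_j}}y\,d\mu\ge cr_j^2/j$. Since $E(0,r)=r^2$ and $\sum1/j=\infty$, the theorem follows.
\end{proof}

\appendix
\section{An iteration lemma}

The following absorption lemma is standard.

\begin{lemma}\label{l:iter}
Let $\varphi:[1,2]\to[0,\infty)$ be bounded, and let $A\ge0$ and $N>0$. Suppose that $\varphi(s)\le\frac12\varphi(t)+A(t-s)^{-N}$ whenever $1\le s<t\le2$. Then $\varphi(1)\le C(N)A$.
\end{lemma}

\begin{proof}
Let $\lambda=(3/4)^{1/N}$ and $s_j=2-\lambda^j$. By induction,
\[
\varphi(1)\le2^{-j}\varphi(s_j)+A(1-\lambda)^{-N}\sum_{i<j}(2/3)^i .
\]
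Let $j\to\infty$.
\end{proof}

\end{document}
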